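\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Sharp asymptotics, oscillations and the infinite volume limit\\ for the massless hierarchical Liouville model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the total mass $M$ of the multiplicative chaos of the balanced Gaussian Branching Random Walk on the $d$-ary tree, with parameter $0<\gamma\le\sqrt{2\log d}$. For subcritical $\gamma$, Hofstetter and Zeitouni showed that $-\log\E[e^{-tM}]\sim h(t)$, where $t^{-\alpha}h(t)$ is a continuous log-periodic function, which they expected to be constant. We prove that this function is real analytic and never constant, and we determine $\E[e^{-tM}]$ itself up to a factor $1+o(1)$.

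For every coupling constant, we then show that the walk tilted by $e^{-tM}$ has an infinite volume limit. We find the exact asymptotics of all its $L^q$ norms and of its two-point function, with no exceptional event removed.

The underlying convexity estimate is not specific to trees. For the zero-average Gaussian Free Field on large two-dimensional tori, it gives tightness and decay of correlations for the massless Liouville measures in the whole $L^1$ phase.
\end{abstract}

\section{Introduction}
\subsection{Model and main results}

This paper concerns the balanced Branching Random Walk when its multiplicative chaos is forced to have small mass. Let $\mathcal T$ be the rooted tree in which every vertex has $d\ge2$ children, and let $D_n$ be its $n$-th generation. Let $Y=(Y_1,\dots,Y_d)$ be obtained from $d$ independent centred Gaussians of variance $d/(d-1)$ by subtracting their average. Attach an independent copy of $Y$ to the $d$ edges below each vertex, and let $A_v$ be the sum of the edge variables between the root and $v$. For $0<\gamma\le\sqrt{2\log d}$ put
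\[
p=de^{\gamma^2/2},\qquad \alpha=\frac{\log d}{\log p},\qquad M_n=p^{-n}\sum_{v\in D_n}e^{\gamma A_v}.
\]
Let $M=\lim M_n$ if $\gamma<\sqrt{2\log d}$, and $M=\lim\sqrt n\,M_n$ if $\gamma=\sqrt{2\log d}$. These limits exist in probability and lie in $(0,\infty)$ almost surely \cite{Big,AS}. The hierarchical Liouville measure is
\[
\P_t(d\omega)=\frac{e^{-tM}}{\E[e^{-tM}]}\,\P(d\omega).
\]
The choice $t_k=\lambda p^k$ corresponds to coupling constant $\lambda>0$ and volume $d^k$. We write $\|A\|_{L^q(D_n)}^q=d^{-n}\sum_{v\in D_n}|A_v|^q$.

For subcritical $\gamma$, Hofstetter and Zeitouni \cite{HZ} proved that
\begin{equation}\label{eq:h}
h(\lambda)=-\lim_{k\to\infty}d^{-k}\log\E[e^{-\lambda p^kM}]
\end{equation}
exists and is continuous. It satisfies $h(p\lambda)=d\,h(\lambda)$. For at least one unspecified $\lambda\in[1,p]$, they showed that $\|A\|_{L^1(D_{k-a})}\to0$ under $\P_{t_k}$ as $k\to\infty$ and then $a\to\infty$. They deduced that correlations restricted to an event of high probability tend to zero. Neither statement comes with a rate.

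Our first result reduces the error in $\log\E[e^{-tM}]$ from $o(t^\alpha)$ to $o(1)$. All results of this section hold for every $d\ge2$ and every $0<\gamma\le\sqrt{2\log d}$.

\begin{theorem}\label{thm:sharp}
The limit \eqref{eq:h} exists and is real analytic on $(0,\infty)$, and
\[
m(\lambda)^2:=\frac{\partial^2}{\partial x^2}h(\lambda e^{\gamma x})\Big|_{x=0}>0\qquad\text{for all }\lambda>0.
\]
With $m$ the positive root, as $t\to\infty$,
\[
\E[e^{-tM}]=(1+o(1))\Big(\frac{d^{d/(d-1)}}{d-1}\Big)^{1/2}m(t)\,e^{-h(t)}.
\]
\end{theorem}

It was suggested in \cite[Section 1.1]{HZ} that $h(\lambda)=C_*\lambda^\alpha$ for a constant $C_*$. This fails for all values of the parameters.

\begin{theorem}\label{thm:osc}
The function $\lambda^{-\alpha}h(\lambda)$ is not constant. Consequently $t^{-\alpha}\log\E[e^{-tM}]$ has no limit as $t\to\infty$.
\end{theorem}

We next extend the main theorem of \cite{HZ} to all $\lambda$ and all $L^q$ norms, with the exact rate. Here and below $N$ is a standard Gaussian variable.

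\begin{theorem}\label{thm:norm}
Let $\lambda>0$, $1\le q<\infty$ and $a\in\mathbb N_0$. As $k\to\infty$, the norm $\|A\|_{L^q(D_{k-a})}$ converges in $\P_{t_k}$-probability to a constant $e_{a,q}$. As $a\to\infty$,
\[
e_{a,q}=(1+o(1))\,\frac{\E[|N|^q]^{1/q}}{m(\lambda)}\,d^{-a/2}.
\]
\end{theorem}

To pass to infinite volume, let $\mathfrak T$ be the union of nested copies $\cR_0\subset\cR_1\subset\cdots$ of $\mathcal T$, where the root $o_k$ of $\cR_k$ is a child of $o_{k+1}$. A vertex in generation $k-j$ of $\cR_k$ has \emph{height} $j$. We regard $\P_{t_k}$ as the law of a field on $\cR_k$.

\begin{theorem}\label{thm:corr}
Let $\lambda>0$. The finite-dimensional marginals of $\P_{t_k}$ converge, with all moments, to those of a centred field on $\mathfrak T$, whose expectation we denote by $\E_\infty$. If $v,w$ have height $0$ and graph distance $2(a+1)$, then $|\E_{t_k}[A_vA_w]|\le Cd^{-a}$ whenever $v,w\in\cR_k$, and
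\begin{equation}\label{eq:corr}
\E_\infty[A_vA_w]=\frac{d-1}{d(d+1)}\,\frac{d^{-2a}}{m(\lambda)^4}\,\big(1+O(d^{-a/2})\big).
\end{equation}
\end{theorem}

\subsection{Recursions for the multiplicative chaos}

Splitting the tree at generation $n$ gives
\begin{equation}\label{eq:split}
M=p^{-n}\sum_{v\in D_n}e^{\gamma A_v}M_v,
\end{equation}
where the $M_v$ are independent copies of $M$, independent of the first $n$ generations. Put
\[
\ell=\frac{\log p}{\gamma},\qquad \tau=\frac{d-1}{d},\qquad b=\sqrt{(d-1)\tau},\qquad \epsilon_k=bd^{-k-1}.
\]
Define $V(x)=-\log\E[\exp(-e^{\gamma x}M)]$ and $V_k(x)=V(x+k\ell)$ for $k\in\mathbb Z$. By \eqref{eq:split},
\begin{equation}\label{eq:rec}
e^{-V_{k+1}(x)}=\E\Big[\prod_{i=1}^de^{-V_k(x+Y_i)}\Big].
\end{equation}
Much of the analysis concerns the entire functions
\begin{equation}\label{eq:zeta}
\zeta_k(\theta)=c_d\int_\R e^{-V_k(x)-\tau x^2/2+d^k\theta x}\,dx,\qquad c_d=d^{-\frac1{2(d-1)}}\sqrt{\frac\tau{2\pi}},\qquad k\ge0.
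\end{equation}
For real $\theta$, let $\nu_{k,\theta}$ be the probability measure with density proportional to the integrand, and let $P_k=d^{-k}\log\zeta_k$. Then $\nu_{k,\theta}$ has mean $P_k'(\theta)$ and variance $d^{-k}P_k''(\theta)$.

Let $Z_1,\dots,Z_d$ be independent Gaussians with mean $d^k\theta/\tau$ and variance $1/\tau$. Their average $\bar Z$ is independent of $(Z_i-\bar Z)_i$, which has the law of $Y$. So \eqref{eq:rec} gives $\E[e^{-V_k(Z_1)}]^d=\E[e^{-V_{k+1}(\bar Z)}]$, that is,
\[
\zeta_k(\theta)^d=c_d\int_\R e^{-V_{k+1}(x)-d\tau x^2/2+d^{k+1}\theta x}\,dx.
\]
This extends to complex $\theta$. Since $d\tau=\tau+b^2$, Fubini's theorem yields a forward and a backward recursion:
\begin{align}
\zeta_{k+1}(\theta)&=\E\big[\zeta_k(\theta+\epsilon_kN)^d\big],\label{eq:fwd}\\
\zeta_k(\theta)^d&=\E\big[\zeta_{k+1}(\theta+i\epsilon_kN)\big].\label{eq:bwd}
\end{align}
Finally, a shift of $x$ in \eqref{eq:zeta} gives
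\begin{equation}\label{eq:scale}
\zeta_k(\theta)=e^{-\tau k^2\ell^2/2-k\ell d^k\theta}\,\zeta_0(d^k\theta+\tau k\ell).
\end{equation}

\subsection{Notation}
Positive constants $c,C$ may change from line to line. They may depend on $d,\gamma,\lambda$ and on the compact set under consideration. We write $f\asymp g$ if $cg\le f\le Cg$, and $\|X\|_q=\E[|X|^q]^{1/q}$ for a random variable $X$. The positive and negative parts of $x$ are $x_\pm$.

\section{Relation to Euclidean field theory}

For $d=4$, the vertices of height $j$ represent the dyadic squares of side $2^j$, and $\P_{t_k}$ is a hierarchical version of the massless Liouville measure with its zero mode removed \cite[Section 2]{HZ}. Formula \eqref{eq:corr} then says that correlations decay like the fourth power of the inverse hierarchical distance. This is the decay of a massive hierarchical free field, and $m(\lambda)$ plays the role of the mass.

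Tightness and decay of correlations for the Gaussian Free Field were left open in \cite{HZ}. We prove both for periodic boundary conditions. Let $\phi$ be the zero-average Gaussian field with covariance $(-\Delta)^{-1}$ on $\mathbb T_L=(\R/L\mathbb Z)^2$, and call its law $\nu_L^{\rm GFF}$. For $0<\beta<8\pi$, let $\mathcal M$ be the total mass of the mean-one chaos of $\sqrt\beta\,\phi(L\,\cdot)$ on $\mathbb T_1$. The law of $\mathcal M$ does not depend on $L$. Wick ordering at unit length leads to the probability measure
\[
\nu_L(d\phi)\propto\exp\big(-\lambda L^{2+\beta/4\pi}\mathcal M\big)\,\nu_L^{\rm GFF}(d\phi).
\]
We extend $\phi$ periodically to $\R^2$ and write $g_y=g(\cdot-y)$.

\begin{theorem}\label{thm:torus}
Let $0<\beta<8\pi$, $\lambda>0$ and $f,g\in C_c^\infty(\R^2)$. If $L\ge1$ exceeds the diameter of the support of $f$, then
\[
\E_{\nu_L}[\phi(f)^2]\le C(\beta,\lambda)\|f\|_{L^2}^2.
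\]
In particular, $\nu_L$ is tight in $H^{-2}_{\rm loc}(\R^2)$ as $L\to\infty$. Moreover, for $y\ne0$,
\[
\limsup_{L\to\infty}\big|\E_{\nu_L}[\phi(f)\phi(g_y)]\big|\le C(\beta,\lambda,f,g)/|y|.
\]
\end{theorem}

This is the periodic analogue of \cite[Conjecture 2.1]{HZ}, without the exceptional events allowed there. We do not treat the box used in that conjecture. Nor do we prove uniqueness of the limit or exponential decay for $\nu_L$.

\section{Literature}

The closest work is \cite{HZ}, from which we take the model and the questions. Small deviations of the chaos of zero-average fields were studied by Lacoin, Rhodes and Vargas \cite{LRV}. Barashkov, Oikarinen and Wong \cite{BOW} proved bounds of matching order on the torus, and these are an input to Theorem \ref{thm:torus}.

For the sinh-Gordon interaction, Abdelghani, Bauerschmidt, Hofstetter and Zeitouni \cite{ABHZ} recently constructed the hierarchical infinite volume limit in the subcritical phase. They proved a log-Sobolev inequality and a massive upper bound on the two-point function. Abdelghani, Bauerschmidt, Bodineau and Dagallier \cite{ABBD} obtained a log-Sobolev inequality and exponential decay for the Euclidean sinh-Gordon model in the $L^2$ phase. Both papers use correlation inequalities for even potentials to show that the renormalised potential is least convex at zero field. The Liouville potential has no such property, since $V''(x)\to0$ as $x\to-\infty$.

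We obtain convexity from Ehrhard's inequality \cite{Ehr} instead. Its use for lower tails of convex Gaussian functionals is due to Paouris and Valettas \cite{PV}, and Liu and Xie \cite{LX} applied this circle of ideas to polymers and multiplicative chaos. Here we apply it after adding a Gumbel variable, which turns it into a bound on $V''$.

The recursion \eqref{eq:fwd} is of the type familiar from Dyson's hierarchical model \cite{Dys,BS}. The auxiliary field in Section \ref{sec:field} is a form of Eldan's stochastic localisation; see the survey \cite{BBD}. The monotonicity used there goes back to Efron \cite{Efr}. The comparison of variances through the FKG inequality in Section \ref{sec:torus} follows Newman \cite{New}.

Log-periodic amplitudes are common in models on trees. For instance, the limits found by Fels, Hartung and Louidor \cite{FHL} for the Branching Random Walk above a hard wall are indexed by a log-periodic parameter. When the renormalisation map is rational in one variable, Derrida, Itzykson and Luck \cite{DIL} and Costin and Giacomin \cite{CG} relate the oscillations to its Julia set. Our proof of Theorem \ref{thm:osc} also looks for an obstruction in the complex plane. As our map acts on functions, we find the obstruction in the growth of $\zeta_0$.

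\section{Asymptotics of the negative exponential moments}

\subsection{Convexity}

\begin{lemma}\label{lem:convex}
Let $M$ be any $(0,\infty)$-valued random variable that is a limit in law of finite sums of exponentials of jointly Gaussian variables. Then $V(x)=-\log\E[\exp(-e^{\gamma x}M)]$ satisfies
\begin{equation}\label{eq:convex}
0<c\,(V')^2/V\le V''\le\gamma V'\le\gamma^2V.
\end{equation}
If also $V(x)\asymp e^{rx}$ on $[0,\infty)$ for some $r>0$, then $V,V',V''\asymp e^{rx}$ on every half-line $[x_1,\infty)$.
\end{lemma}

\begin{proof}
The function $t\mapsto-\log\E[e^{-tM}]$ is concave, vanishes at $0$, and is smooth with positive derivative for $t>0$. This gives $V'>0$ and the last two inequalities.

Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality states that $\Phi^{-1}$ of the Gaussian measure is concave under Minkowski combinations of convex sets. Hence $s\mapsto\Phi^{-1}(\P(X\le s))$ is concave if $X$ is a convex function of a Gaussian vector.

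Let $G$ be independent of $M$, with $\P(G\le s)=\exp(-e^{-s})$. It is a limit in law of centred and rescaled maxima of independent Gaussians. Maxima and logarithms of sums of exponentials are convex functions, so $\log M+G$ is a limit in law of variables $X$ as above. Its distribution function is continuous, and
\[
\P(\log M+G\le-\gamma x)=e^{-V(x)}.
\]
Therefore $u(x)=-\Phi^{-1}(e^{-V(x)})$ is convex.

Write $V=Q(u)$ with $Q(s)=-\log\Phi(-s)$. The functions $Q,Q',Q''$ are positive. The ratio $QQ''/(Q')^2$ tends to $1$ at $-\infty$ and to $1/2$ at $+\infty$, so it is bounded below. Thus $V''\ge Q''(u)(u')^2\ge c(V')^2/V$.

For the last claim, convexity gives $V'(x)\ge(V(x)-V(x-K))/K\ge ce^{rx}$ for $x\ge K$, once $K$ is large. Now use \eqref{eq:convex}, and continuity on compact intervals.
\end{proof}

We return to the chaos on the tree. For subcritical $\gamma$, the estimate on $V_k$ itself in the next lemma is \cite[Lemma 4.1]{HZ}.

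\begin{lemma}\label{lem:size}
For each $x_1\in\R$ we have $V_k(x),V_k'(x),V_k''(x)\asymp d^ke^{\alpha\gamma x}$, uniformly in $k\ge0$ and $x\ge x_1-k\ell$.
\end{lemma}

\begin{proof}
Convexity, $\sum_iY_i=0$ and \eqref{eq:rec} give $V_{k+1}\ge dV_k$. For the other direction, restrict \eqref{eq:rec} to the event $\max_i|Y_i|\le(1+V_k(x))^{-1}$. It has probability at least $c(1+V_k(x))^{-d}$, and on it $V_k(x+Y_i)\le e^{\gamma|Y_i|}V_k(x)\le V_k(x)+C$. So
\[
V_{k+1}\le dV_k+d\log(1+V_k)+C.
\]
On $[0,\ell]$ this gives first $1+V_k\le C^{k+1}$, and then $d^{-k-1}V_{k+1}\le d^{-k}V_k+C(k+1)d^{-k}$. Hence $V_k\asymp d^k$ on $[0,\ell]$. Since $e^{\alpha\gamma\ell}=d$, Lemma \ref{lem:convex} applies with $r=\alpha\gamma$.
\end{proof}

\begin{lemma}\label{lem:lc}
Let $U$ be a smooth convex function on a Euclidean space, minimal at $y_0$. Suppose that $cn\le\operatorname{Hess}U\le Cn$ on the unit ball around $y_0$, where $n\ge1$. If $y$ has density proportional to $e^{-U}$, then the density $\rho$ of $\sqrt n(y-y_0)$ satisfies
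\[
c'\mathbf 1_{|z|\le1}\le\rho(z)\le C'e^{-c'|z|},
\]
where $c',C'$ depend only on $c,C$ and the dimension.
\end{lemma}

\begin{proof}
The function $U(y_0+z/\sqrt n)-U(y_0)$ lies between $c|z|^2/2$ and $C/2$ for $|z|\le1$. By convexity it is at least $c|z|/2$ for $|z|\ge1$.
\end{proof}

The mode $x_{k,\theta}$ of $\nu_{k,\theta}$ solves $V_k'(x)+\tau x=d^k\theta$. By Lemma \ref{lem:size}, it is bounded uniformly in $k$ for $\theta$ in a compact subset of $(0,\infty)$. Lemma \ref{lem:lc} then applies with $n=d^k$, and on such a set
\begin{equation}\label{eq:real}
|P_k|\le C,\qquad P_k'(\theta)=x_{k,\theta}+O(d^{-k/2}),\qquad P_k''\asymp1.
\end{equation}
Lemma \ref{lem:size} also gives $V_k(x)\ge cd^kx_+^2$, so $d^k\theta x-V_k(x)\le Cd^k\theta^2$ for $\theta\ge0$. For $\theta<0$ we use only $V_k\ge0$. Since $|\zeta_k(\theta)|\le\zeta_k(\Re\theta)$, we obtain
\begin{equation}\label{eq:global}
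\log|\zeta_k(\theta)|\le Cd^k(\Re\theta)_+^2+\frac{d^{2k}}{2\tau}(\Re\theta)_-^2,\qquad\theta\in\mathbb C.
\end{equation}

\subsection{Sharp asymptotics: proof of Theorem \ref{thm:sharp}}

\begin{proposition}\label{prop:analytic}
There is a holomorphic function $P$ on a complex neighbourhood of $(0,\infty)$ such that, locally uniformly on that neighbourhood,
\begin{equation}\label{eq:exp}
\zeta_k=\cE_k\,\big(1+O(d^{-k})\big),\qquad\text{where}\quad\cE_k=\exp\Big(d^kP-\frac\tau2(P')^2\Big).
\end{equation}
On $(0,\infty)$ the function $P$ is real, $P''>0$, and $P'$ has range $\R$.
\end{proposition}

\begin{proof}
Fix a compact interval $I$ and $r>0$ such that the closed $r$-neighbourhood $I'$ of $I$ lies in $(0,\infty)$. For $\theta\in I'$ and real $y$, write
\[
\zeta_n(\theta+iy)=\zeta_n(\theta)\,e^{id^nyP_n'(\theta)}\kappa(y).
\]
By \eqref{eq:real}, $\kappa$ is the characteristic function of a centred variable with variance at most $Cd^n$. So $|\kappa-1|\le Cd^ny^2$, $|\kappa'|\le Cd^{n/2}$ and $|\kappa''|\le Cd^n$. Hence there are $c_0,C_0$, independent of $n$, such that $P_n$ extends holomorphically to $\Re\theta\in I'$, $|\Im\theta|\le c_0d^{-n/2}$, with $|P_n|,|P_n'|,|P_n''|\le C_0$ there.

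For $k\ge n$ let $\cQ_k=\{\dist(\Re\theta,I)<r_k,\ |\Im\theta|<y_k\}$, where
\[
r_n=r,\quad r_{k+1}=r_k-2d^{-k/4},\qquad y_n=c_0d^{-n/2},\quad y_{k+1}=y_k-d^{-3k/4}.
\]
For large $n$, both sequences have positive limits. We show by induction that, if $n$ is large, $P_k$ is holomorphic on $\cQ_k$ with $|P_k|,|P_k'|,|P_k''|\le C_0+1$. The constants in the induction do not depend on $n$ or $k$.

Let $\theta\in\cQ_k$ with $\dist(\Re\theta,I)<r_k-d^{-k/4}$. By \eqref{eq:global},
\[
|\zeta_k(\theta+\epsilon_kN)|^d\le\exp\big(Cd^k+(\tau+Cd^{-k})N^2/2\big).
\]
As $\tau<1$, the event $\epsilon_k|N|>d^{-k/4}$ contributes at most $\exp(-cd^{3k/2})$ to \eqref{eq:fwd}. This is negligible against $|\zeta_k(\theta)|^d\ge\exp(-Cd^k)$. On the complementary event, Taylor's formula gives
\[
\zeta_k(\theta+\epsilon_kN)^d=\zeta_k(\theta)^d\exp\big(bP_k'(\theta)N+O(d^{-k}N^2)\big).
\]
So $\zeta_{k+1}=\zeta_k^d\,e^{b^2(P_k')^2/2}(1+O(d^{-k}))$ at $\theta$, which means that
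\begin{equation}\label{eq:step}
P_{k+1}=P_k+\tfrac12b^2d^{-k-1}(P_k')^2+O(d^{-2k})
\end{equation}
with a holomorphic error. Apply Cauchy's estimate on discs of radius $d^{-3k/4}$ centred in $\cQ_{k+1}$. It gives $P_k'''=O(d^{3k/4})$, and it bounds the first two derivatives of the error by $O(d^{-k/2})$. So $P_{k+1}-P_k$ and its first two derivatives are $O(d^{-k/4})$ on $\cQ_{k+1}$. For large $n$ these bounds sum to less than $1$, which closes the induction.

By \eqref{eq:step}, $P_k=P+O(d^{-k})$ on a neighbourhood of $I$ for some holomorphic $P$. On a smaller neighbourhood also $P_k'=P'+O(d^{-k})$. Summing \eqref{eq:step} from $k$ to infinity gives $P-P_k=\frac\tau2d^{-k}(P')^2+O(d^{-2k})$, which is \eqref{eq:exp}. The functions $P$ obtained from different intervals agree by the identity theorem.

By \eqref{eq:real}, $P''>0$ and $P'(\theta)=\lim_kx_{k,\theta}$ for $\theta>0$. Lemma \ref{lem:size} with $x_1=0$ then gives $e^{\alpha\gamma P'(\theta)}\asymp\theta$ on all of $(0,\infty)$. So $P'$ has range $\R$.
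\end{proof}

Suppose that $\theta_k\to\theta>0$ and $X_k\sim\nu_{k,\theta_k}$. By \eqref{eq:exp}, for real $s$,
\[
e^{-sd^{k/2}P'(\theta_k)}\,\zeta_k(\theta_k+sd^{-k/2})/\zeta_k(\theta_k)\to e^{P''(\theta)s^2/2}.
\]
The left side is a moment generating function, so
\begin{equation}\label{eq:clt}
d^{k/2}\big(X_k-P'(\theta_k)\big)\to\sqrt{P''(\theta)}\,N\quad\text{in law}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Define $f(x)=\theta x-P(\theta)$, where $\theta$ solves $P'(\theta)=x$. Then $f$ is real analytic on $\R$, and $f''(x)=1/P''(\theta)>0$.

Let $\rho_k$ be the density of the left side of \eqref{eq:clt}. Its mode stays bounded by \eqref{eq:real}, and $\rho_k\le C$ by Lemma \ref{lem:lc}. By Lemma \ref{lem:size}, $(\log\rho_k)''$ is locally bounded, uniformly in $k$. So the $\rho_k$ are locally equicontinuous, and \eqref{eq:clt} implies $\rho_k(0)\to(2\pi P''(\theta))^{-1/2}$. On the other hand, with $x_k=P'(\theta_k)$, \eqref{eq:zeta} and \eqref{eq:exp} give
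\[
\rho_k(0)=(1+o(1))\,c_d\,d^{-k/2}e^{-V_k(x_k)+d^kf(x_k)}.
\]
The convergent sequence $\theta_k$ was arbitrary. Therefore, locally uniformly in $x$,
\[
e^{-V_k(x)}=(1+o(1))\,\frac{\sqrt{d^kf''(x)}}{\sqrt{2\pi}\,c_d}\,e^{-d^kf(x)}.
\]
Thus \eqref{eq:h} holds with $h(e^{\gamma x})=f(x)$, and $f(x+\ell)=d\,f(x)$. For $t=p^ke^{\gamma x}$ with $x\in[0,\ell]$, we have $h(t)=d^kf(x)$ and $m(t)^2=d^kf''(x)$. Finally, $(2\pi c_d^2)^{-1}=d^{d/(d-1)}/(d-1)$.
\end{proof}

\subsection{Oscillations: proof of Theorem \ref{thm:osc}}

Throughout this subsection we assume, for a contradiction, that $h(\lambda)=C_*\lambda^\alpha$. Taking the Legendre transform gives
\[
P(\theta)=\frac{\theta}{\alpha\gamma}\Big(\log\frac{\theta}{\alpha\gamma C_*}-1\Big).
\]
So $P$ and $\cE_k$ extend holomorphically to $\mathbb C\setminus(-\infty,0]$, and $P(d\theta)=dP(\theta)+d\ell\theta$ there.

The argument has three steps. First, the growth of $\zeta_0$ on the negative axis confines the asymptotics $\zeta_k\sim\cE_k$ to a sector of half-angle at most $3\pi/4$. Second, we use the extension of $P$ to solve a truncated version of \eqref{eq:bwd} across the edge of the maximal sector. Third, we show that this solution is so close to $\zeta_k$ inside the sector that the asymptotics must continue past the edge.

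\paragraph{The maximal sector.}
Let $\Omega$ be the set of points of $\mathbb C\setminus(-\infty,0]$ having a neighbourhood on which $\zeta_k/\cE_k\to1$ uniformly. It is open and symmetric under conjugation, and it contains $(0,\infty)$. By \eqref{eq:scale} and the scaling of $P$, locally uniformly in the slit plane,
\[
\frac{\zeta_{k+1}}{\cE_{k+1}}(\theta)=(1+o(1))\,\frac{\zeta_k}{\cE_k}\big(d\theta+\tau\ell d^{-k}\big).
\]
So $\Omega$ is invariant under multiplication by $d^{\pm1}$. Hence there is a largest $\varphi_*\in(0,\pi]$ such that $\Omega$ contains $\Sigma=\{\theta\ne0:|\arg\theta|<\varphi_*\}$.

Fix $\varphi<\varphi_*$. Every large $s$ with $|\arg s|\le\varphi$ can be written as $d^k\theta+\tau k\ell$ with $\theta$ in a fixed compact subset of $\Sigma$. So \eqref{eq:scale} gives
\begin{equation}\label{eq:sector0}
\log|\zeta_0(s)|\le C_\varphi(1+|s|)^{5/4},\qquad|\arg s|\le\varphi.
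\end{equation}
Adding a positive number does not increase $|\arg s|$. Using \eqref{eq:scale} again, and \eqref{eq:global} in the right half-plane, we get
\begin{equation}\label{eq:sector}
\log|\zeta_k(z)|\le C_\varphi d^{5k/4}(1+|z|^2),\qquad|\arg z|\le\max(\varphi,\pi/2).
\end{equation}

By \eqref{eq:global}, $\log|\zeta_0(s)|\le C|s|^2$. We use three classical properties of the indicator $H(\varphi)=\limsup_{r\to\infty}r^{-2}\log|\zeta_0(re^{i\varphi})|$ of such an entire function \cite[Lecture 8]{Lev}.
\begin{enumerate}
\item[(a)] $H$ is finite and continuous.
\item[(b)] $\log|\zeta_0(re^{i\varphi})|\le(H(\varphi)+o(1))r^2$, uniformly in $\varphi$.
\item[(c)] If $H(\varphi)\le a_1\cos2\varphi+a_2\sin2\varphi$ at both ends of an interval of length less than $\pi/2$, then this holds on the whole interval.
\end{enumerate}
Since $V\le V(0)$ on the negative axis, $\zeta_0(-r)\ge ce^{r^2/2\tau}$ for $r>0$. Together with \eqref{eq:global} this gives $H(\pi)=1/(2\tau)$. By \eqref{eq:sector0} and (a), $H\le0$ on $[-\varphi_*,\varphi_*]$. If $\varphi_*>3\pi/4$, then (c) would give $H(\pi)\le0$. Hence $\varphi_*\le3\pi/4$. Property (c) also shows that
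\begin{equation}\label{eq:outer}
H(\varphi)\le\frac{\cos2\varphi}{2\tau}\quad\text{on }[3\pi/4,\pi],\qquad\text{if }\varphi_*=3\pi/4.
\end{equation}
By maximality, scale invariance and compactness, there is a point $\theta_*\notin\Omega$ with $\arg\theta_*=\varphi_*$. We will show that $\theta_*\in\Omega$.

\paragraph{A truncated recursion.}
Let $\delta_j=\delta d^{-j/4}$ for $j\ge0$. Let $B_j$ be the open disc with centre $\theta_*$ and radius $0.7|\theta_*|+2\sum_{i<j}\delta_i$. The distance from $\theta_*$ to $(-\infty,0]$ is at least $|\theta_*|/\sqrt2>0.7|\theta_*|$. We can therefore fix $\delta>0$ so that all $B_j$ lie in one closed disc inside the slit plane.

From now on $n$ is large and $k=n+j$. With
\[
G_k(w)=\frac{\exp(w^2/2\epsilon_k^2)}{i\sqrt{2\pi}\,\epsilon_k},
\]
the recursion \eqref{eq:bwd} reads
\begin{equation}\label{eq:contour}
\zeta_k(\theta)^d=\int\zeta_{k+1}(z)\,G_k(z-\theta)\,dz,
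\end{equation}
where the integral runs upwards along a vertical line. Any vertical line may be used, because $\zeta_{k+1}$ is bounded on vertical strips. We truncate this integral by setting, for $\theta\in B_j$,
\[
T_jg(\theta)=\int_{z_-}^{z_+}g(z)\,G_k(z-\theta)\,dz,\qquad z_\pm=\theta-\epsilon_kbP'(\theta)\pm i\delta_j.
\]
For large $n$ we have $|\epsilon_kbP'(\theta)|\le\delta_j/10$ for all $j$. So the segment $[z_-,z_+]$ lies within $2\delta_j$ of $\theta$, and $\Re(z_\pm-\theta)^2\le-\delta_j^2/2$. If $g$ is holomorphic on $B_{j+1}$, then $T_jg$ is holomorphic on $B_j$.

Put $\cK_jw=\cE_k^{-d}\,T_j(\cE_{k+1}w)$. Write $v=bP'(\theta)$ and $z=\theta+\epsilon_k(is-v)$ with $s$ real. Then
\begin{align*}
G_k(z-\theta)\,dz&=(2\pi)^{-1/2}\exp\big(-s^2/2-isv+v^2/2\big)\,ds,\\
\cE_{k+1}(z)/\cE_k(\theta)^d&=\exp\big(v(is-v)+v^2/2+O(d^{-k}(1+s^2))\big).
\end{align*}
The terms containing $v$ cancel in the product, and $s$ ranges over $|s|\le\delta_j/\epsilon_k$, where $\delta_j/\epsilon_k\ge cd^n$. Hence, uniformly in $j$ and $\theta\in B_j$,
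\begin{equation}\label{eq:K}
|\cK_jw(\theta)|\le(1+Cd^{-n})\sup_{|z-\theta|<2\delta_j}|w(z)|,\qquad|\cK_j1(\theta)-1|\le Cd^{-n}.
\end{equation}

\begin{lemma}\label{lem:tower}
For large $n$ there are holomorphic functions $w_j$ on $B_j$, $j\ge0$, depending on $n$, such that $|w_j-1|\le Cd^{-n}$ and $w_j^d=\cK_jw_{j+1}$.
\end{lemma}

\begin{proof}
The principal $d$-th root is $\frac58$-Lipschitz on $\{|w-1|\le1/5\}$. Consider sequences of holomorphic functions with $\sup_j\sup_{B_j}|w_j-1|\le1/10$, in the supremum metric. By \eqref{eq:K}, for large $n$, the map $(w_j)\mapsto((\cK_jw_{j+1})^{1/d})$ preserves this complete space and is a $\frac23$-contraction. It moves the constant sequence $1$ by $O(d^{-n})$. Take its fixed point.
\end{proof}

Set $\tilde\zeta_j=\cE_{n+j}w_j$, so that $\tilde\zeta_j^{\,d}=T_j\tilde\zeta_{j+1}$. On $B_0$ define
\[
u_n=d^{-2n}\log|\zeta_n-\tilde\zeta_0|,\qquad u=\limsup_{n\to\infty}u_n.
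\]

\paragraph{Comparison inside the sector.}
For $\theta\in B_0\cap\Sigma$ define an upward oriented line $\Gamma_\theta$ and a number $\omega(\theta)>0$ as follows. If $\Re\theta\ge0$, then $\Gamma_\theta$ is the vertical line through $\theta$, and $\omega(\theta)=1$. Otherwise $\Gamma_\theta$ is the line through $0$ and $\theta$, and $\omega(\theta)=-\cos(2\arg\theta)$. In both cases
\[
\Re(z-z')^2=-\omega(\theta)|z-z'|^2,\qquad z,z'\in\Gamma_\theta.
\]
The bound \eqref{eq:sector} holds on $\Gamma_\theta$. For large $k$, it also allows us to rotate the imaginary axis onto $\Gamma_\theta$ in the second case. So \eqref{eq:contour} holds along $\Gamma_\theta$. When joining contours by straight segments, we use that
\begin{equation}\label{eq:hyp}
\{w:\Im w\ge0,\ \Re w^2\le-s\}\text{ and its negative are convex for every }s\ge0.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\theta\in B_0\cap\Sigma$. Suppose that the closed segment $\cC\subset\Gamma_\theta$ with midpoint $\theta$ and length $2\rho$ lies in $B_0\cap\Sigma$. Then, with $c_1=\delta^2/(4\epsilon_0^2)$,
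\[
u(\theta)\le-\min\Big\{c_1,\ \frac{(d+1)\,\omega(\theta)\rho^2}{2\tau}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $R_j=\zeta_{n+j}-\tilde\zeta_j$. We first find $J$, independent of $n$, such that for large $n$
\begin{equation}\label{eq:start}
|R_J|\le\exp(-c_1d^{2n})\quad\text{on }\cC.
\end{equation}
Fix a compact neighbourhood $\cC'\subset B_0\cap\Sigma$ of $\cC$. For $j\ge J$, let $\cC_j$ be the closed neighbourhood of $\cC$ of radius $2\sum_{J\le i<j}\delta_i$. If $J$ is large, all $\cC_j$ lie in $\cC'$.

For $\xi\in\cC_j$, consider \eqref{eq:contour} at $\xi$, along $\Gamma_\xi$. Replace the part of $\Gamma_\xi$ within distance $\delta_j$ of $\xi$ by the segment $[z_-,z_+]$ and two joining segments. By \eqref{eq:hyp}, on the new contour outside $[z_-,z_+]$,
\[
\Re(z-\xi)^2\le-c\,(\delta_j^2+|z-\xi|^2).
\]
Since $\delta_j^2d^{2k}\ge\delta^2d^{3k/2}$, the growth allowed by \eqref{eq:sector} is negligible against $G_k$ there. So for large $n$ the ratios $W_k=\zeta_k/\cE_k$ satisfy
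\[
|W_k^d-\cK_jW_{k+1}|\le\exp(-c\delta_j^2d^{2k})\quad\text{on }\cC_j,\qquad j\ge J,
\]
where $c$ depends on $\cC'$ but not on $J$. As $\cC'\subset\Omega$, we also have $|W_k-1|\le1/10$ on $\cC'$ for all $k\ge n$. Let $\Delta_j=\sup_{\cC_j}|W_{n+j}-w_j|\le1$. Taking $d$-th roots and using \eqref{eq:K} gives
\[
\Delta_j\le\tfrac23\Delta_{j+1}+\exp\big(-c\delta^2d^{2n+3j/2}\big).
\]
Hence $\Delta_J\le3\exp(-c\delta^2d^{2n+3J/2})$, and \eqref{eq:start} follows once $c\delta^2d^{3J/2}>c_1$.

Now fix $J$. Write $\omega=\omega(\theta)$ and $s_j=\sum_{i\ge j}\epsilon_i^2$. For $\xi\in\cC$, let $\varrho(\xi)$ be its distance to the nearer endpoint of $\cC$. We claim that for $0\le j\le J$, uniformly in $\xi\in\cC$,
\begin{equation}\label{eq:claim}
d^{-2n}\log|R_j(\xi)|\le-\min\Big\{c_1,\frac{\omega\varrho(\xi)^2}{2s_j}\Big\}+o(1).
\end{equation}
For $j=J$ this follows from \eqref{eq:start}. Suppose it holds for $j+1$. Note that $\Gamma_\xi=\Gamma_\theta$ and $\epsilon_k=d^{-n}\epsilon_j$.

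In \eqref{eq:contour} at $\xi$, split $\Gamma_\theta$ into $\cC$ and two half-lines. In $\tilde\zeta_j(\xi)^d=T_j\tilde\zeta_{j+1}(\xi)$, deform $[z_-,z_+]$ inside the disc $B_{j+1}$ into $\cC$ and two segments joining its endpoints to $z_\pm$. On the half-lines, and by \eqref{eq:hyp} on the joining segments, $\Re(z-\xi)^2\le-\min\{\delta_j^2/2,\omega\varrho(\xi)^2\}$. Since $\delta_j^2/(4\epsilon_j^2)\ge c_1$, subtraction gives
\[
\Big|\zeta_k(\xi)^d-\tilde\zeta_j(\xi)^d-\int_\cC R_{j+1}(z)G_k(z-\xi)\,dz\Big|
\le\exp\Big(-d^{2n}\min\Big\{c_1,\frac{\omega\varrho(\xi)^2}{2\epsilon_j^2}\Big\}+o(d^{2n})\Big).
\]
The integral is bounded using the induction hypothesis and
\[
\frac{\varrho(z)^2}{s_{j+1}}+\frac{|z-\xi|^2}{\epsilon_j^2}\ge\frac{(\varrho(z)+|z-\xi|)^2}{s_j}\ge\frac{\varrho(\xi)^2}{s_j}.
\]
Finally, $|R_j|\le e^{o(d^{2n})}|\zeta_k^d-\tilde\zeta_j^{\,d}|$ on $\cC$, because $\zeta_k$ and $\tilde\zeta_j$ both equal $\cE_k(1+o(1))$ there. This proves \eqref{eq:claim}. Take $j=0$ and $\xi=\theta$, and use $s_0=b^2/(d^2-1)=\tau/(d+1)$.
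\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
The functions $u_n$ are subharmonic on $B_0$, and by \eqref{eq:global} they are bounded above by a constant $K$. By \eqref{eq:scale} and (b),
\begin{equation}\label{eq:uH}
u(\theta)\le|\theta|^2H(\arg\theta)_+.
\end{equation}
We claim that for small $r>0$, the mean of $u$ over the circle $\theta=\theta_*(1+re^{i\psi})$, $|\psi|\le\pi$, is negative. The half with $-\pi<\psi<0$ lies in $\Sigma$; we call it the inner half.

If $\varphi_*<\pi/2$, then $u\le0$ on the circle by \eqref{eq:global}. Lemma \ref{lem:compare} with small $\rho$ gives $u<0$ at each point of the inner half, and the claim follows.

If $\varphi_*\ge\pi/2$ and $r<1/30$, then Lemma \ref{lem:compare} applies on the inner half with $\rho=\frac23|\theta_*|$. Indeed, the segment lies in $B_0$, and it is either vertical in the open right half-plane or radial and away from $0$. As $d+1\ge3$, we obtain
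\begin{equation}\label{eq:inner}
u(\theta)\le-\min\Big\{c_1,\ \frac43\cdot\frac{\omega(\theta)|\theta_*|^2}{2\tau}\Big\}\quad\text{on the inner half}.
\end{equation}
If $\varphi_*<3\pi/4$, the right side is at most a negative constant independent of $r$. On the outer half, $u\le o(1)$ as $r\to0$, by \eqref{eq:uH} and (a). So the claim holds in this case too.

If $\varphi_*=3\pi/4$, then $\cos(2\arg\theta)=2r\sin\psi+O(r^2)$. By \eqref{eq:outer}, \eqref{eq:uH} and \eqref{eq:inner},
\[
u(\theta)\le O(r^2)+\frac{r|\theta_*|^2|\sin\psi|}{\tau}\times\begin{cases}1&\text{on the outer half},\\-4/3&\text{on the inner half}.\end{cases}
\]
The mean is again negative for small $r$.

Fix such an $r$. By Fatou's lemma, the mean of $u_n$ over the circle is at most $-c$ for large $n$. Apply the Poisson inequality to $u_n-K\le0$. For $|\theta-\theta_*|\le\eta r|\theta_*|$ it gives
\[
u_n(\theta)\le K-\frac{1-\eta}{1+\eta}(K+c),
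\]
which is at most $-c/2$ if $\eta$ is small. So $|\zeta_n-\tilde\zeta_0|\le\exp(-cd^{2n}/2)$ near $\theta_*$. Since $|\cE_n|\ge\exp(-Cd^n)$ and $\tilde\zeta_0/\cE_n\to1$ uniformly, we conclude that $\theta_*\in\Omega$. This is the desired contradiction. The second assertion follows from \eqref{eq:h}.
\end{proof}

\section{Decay of the $L^q$ norms and decay of correlations}\label{sec:field}

Write $\lambda=e^{\gamma x_0}$, and define $\theta_0>0$ by $P'(\theta_0)=x_0$. Then $P''(\theta_0)=m(\lambda)^{-2}$. By \eqref{eq:split}, under $\P_{t_k}$ the values $x_0+A_v$ form a branching Markov chain. A vertex of height $j+1$ with value $x$ has children with values $x+y_i$, where $y$ has density proportional to
\begin{equation}\label{eq:kernel}
\exp\Big(-\sum_{i=1}^dV_j(x+y_i)-\frac\tau2|y|^2\Big)\quad\text{on }\Big\{\sum_iy_i=0\Big\}.
\end{equation}
This rule does not depend on $k$. By symmetry each $y_i$ has mean zero, so the values along a descending path form a martingale.

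We run this chain on $\cR_k$ from two initial laws. The first is $\delta_{x_0}$, which gives $\P_{t_k}$. The second is $\nu_{k,\theta_0}$, under which correlations are easier to compute. Let $X_j$ be the value at $o_j$. By Lemma \ref{lem:lc} and Proposition \ref{prop:analytic}, both initial laws satisfy $\|X_k-x_0\|_q\le C_qd^{-k/2}$ for all $q$.

\begin{lemma}\label{lem:moments}
For either initial law, $\|X_j-x_0\|_q\le C_qd^{-j/2}$ for all $q\ge1$ and $0\le j\le k$.
\end{lemma}

\begin{proof}
On the hyperplane in \eqref{eq:kernel}, the function $\sum_iV_j(x+y_i)$ is convex and minimal at $y=0$. It is therefore nondecreasing along rays, and polar coordinates show that $|y|$ is stochastically smaller than $|Y|$. Together with Lemmas \ref{lem:size} and \ref{lem:lc}, this gives
\begin{equation}\label{eq:incr}
\E\big[|X_j-X_{j+1}|^q\mid X_{j+1}=x\big]\le\begin{cases}C_qd^{-jq/2}&\text{if }|x-x_0|\le1,\\C_q&\text{for all }x.\end{cases}
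\end{equation}
Choose $\eta_i=cd^{-i/4}$ with $\sum_{i\ge0}\eta_i\le1$. Suppose that $|X_{j+1}-x_0|>1$. Then either $|X_k-x_0|>\eta_k$, or there is $j<i<k$ with $|X_{i+1}-x_0|\le1$ and $|X_i-X_{i+1}|>\eta_i$. By Markov's inequality with exponent $2q$, this has probability at most $C_q\sum_{i>j}d^{-iq/2}$. So \eqref{eq:incr} gives $\|X_j-X_{j+1}\|_q\le C_qd^{-j/2}$. Now sum the increments.
\end{proof}

\begin{lemma}\label{lem:coupling}
Two chains started at height $j$ from $x$ and $x'$ can be coupled so that $\E|X_a-X_a'|=|x-x'|$ for all $a\le j$.
\end{lemma}

\begin{proof}
Let $g(z)=\exp(-V_i(z)-\tau z^2/2)$. By \eqref{eq:kernel}, the density of $X_i$ at $z$, given $X_{i+1}=x$, is proportional to $g(z)\,g^{*(d-1)}(d\cdot x-z)$. The convolution power is log-concave, so these densities have monotone likelihood ratios in $x$. We can therefore couple the chains so that they stay ordered. Both are martingales, which gives the claim.
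\end{proof}

\subsection{The infinite volume limit: proof of Theorem \ref{thm:corr}}

Compare the chain started from $x_0$ at height $k$ with a chain started from either initial law at a height $k'\ge k$. By Lemmas \ref{lem:moments} and \ref{lem:coupling}, they can be coupled so that
\begin{equation}\label{eq:W1}
\E|X_a-X_a'|\le Cd^{-k/2},\qquad a\le k.
\end{equation}
So the law of $X_a$ converges as $k\to\infty$, with the same limit for both initial laws. Given $X_a$, the law of the field on $\cR_a$ does not depend on $k$ and is weakly continuous in $X_a$. Hence all finite-dimensional marginals converge. Their moments converge by Lemma \ref{lem:moments} and the second bound in \eqref{eq:incr}, which also holds at negative heights. The limit of $A$ is centred by the martingale property.

By symmetry we may assume that the nearest common ancestor of $v$ and $w$ is $o_{a+1}$. Let $X_a^{(1)},\dots,X_a^{(d)}$ be the values at its children. By the martingale and branching properties, the mean of the product of the deviations from $x_0$ at $v$ and $w$ equals
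\begin{equation}\label{eq:siblings}
\E\big[(X_a^{(1)}-x_0)(X_a^{(2)}-x_0)\big].
\end{equation}
Lemma \ref{lem:moments} bounds this by $Cd^{-a}$ in absolute value.

To find its limit, use the initial law $\nu_{k,\theta_0}$. Let $(N_j)_{j\ge0}$ be independent standard Gaussians, independent of the chain, and put
\[
\Theta_k=\theta_0,\qquad\Theta_j=\Theta_{j+1}+\epsilon_j(bX_{j+1}+N_j)\quad(j<k).
\]
We claim that
\begin{equation}\label{eq:iid}
\text{given }\Theta_j,\text{ the values }X_j^{(1)},\dots,X_j^{(d)}\text{ are independent with law }\nu_{j,\Theta_j}.
\end{equation}
We argue by downward induction. Given $\Theta_{j+1}=\theta$, the variable $X_{j+1}$ has law $\nu_{j+1,\theta}$, by the induction hypothesis or by the choice of initial law. By \eqref{eq:rec} and \eqref{eq:kernel}, the children then have density on $\R^d$ proportional to
\[
e^{b^2\bar x^2/2}\prod_{i=1}^de^{-V_j(x_i)-\tau x_i^2/2+d^j\theta x_i},\qquad\bar x=\frac1d\sum_ix_i.
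\]
Multiply by $e^{-(s-b\bar x)^2/2}$, which is proportional to the conditional density of $s=bX_{j+1}+N_j$. The result is
\[
e^{-s^2/2}\prod_{i=1}^de^{-V_j(x_i)-\tau x_i^2/2+d^j(\theta+\epsilon_js)x_i},
\]
and \eqref{eq:iid} follows. In particular, \eqref{eq:siblings} equals $\E[(P_a'(\Theta_a)-x_0)^2]$.

We have $\sum_{j\ge a}b\epsilon_j=\tau d^{-a}$ and $\sum_{j\ge a}\epsilon_j^2=\tau d^{-2a}/(d+1)$. So Lemma \ref{lem:moments} gives, uniformly in $k\ge2a$,
\begin{equation}\label{eq:Theta}
\Big\|d^a(\Theta_a-\theta_0)-\tau x_0-\sqrt{\tfrac\tau{d+1}}\,N\Big\|_q\le C_qd^{-a/2},
\end{equation}
where $N$ is the normalised sum $\sum_{j\ge a}\epsilon_jN_j$. For $|\theta-\theta_0|\le\theta_0/2$, differentiating \eqref{eq:exp} gives
\[
P_a'(\theta)-x_0=P''(\theta_0)\big(\theta-\theta_0-\tau x_0d^{-a}\big)+O\big(|\theta-\theta_0|^2+d^{-2a}\big).
\]
The event $|\Theta_a-\theta_0|>\theta_0/2$ has probability $O(d^{-qa})$ for every $q$. It is negligible by H\"older's inequality, because $\|P_a'(\Theta_a)\|_4\le\|X_a\|_4\le C$ by \eqref{eq:iid}. Therefore
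\[
\Big\|d^a\big(P_a'(\Theta_a)-x_0\big)-m(\lambda)^{-2}\sqrt{\tfrac\tau{d+1}}\,N\Big\|_2\le Cd^{-a/2}.
\]
Letting $k\to\infty$ in \eqref{eq:siblings} proves \eqref{eq:corr}.\qed

\subsection{Decay of the $L^q$ norms: proof of Theorem \ref{thm:norm}}

Let $F$ be bounded and Lipschitz, and let $j=\lfloor k/2\rfloor\ge a$. Let $F_j(x)$ be the expectation of $F(X_a-x_0)$ for the chain started from $x$ at height $j$. Under $\P_{t_k}$, condition on the values at height $j$. Then $d^{-(k-a)}\sum_{v\in D_{k-a}}F(A_v)$ is an average of $d^{k-j}$ independent bounded variables, with means $F_j(x_0+A_u)$, $u\in D_{k-j}$.

By Lemmas \ref{lem:moments} and \ref{lem:coupling}, each of these means differs from $F_j(x_0)$ by $O(d^{-j/2})$ in $L^1$. Also $F_j(x_0)\to\E_\infty[F(A_{o_a})]$. So the average converges in $L^1$ to $\E_\infty[F(A_{o_a})]$. Truncation and Lemma \ref{lem:moments} extend this to $F(x)=|x|^q$. This proves the first assertion, with $e_{a,q}^q=\E_\infty[|A_{o_a}|^q]$.

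Now start the chain at height $2a$ from $\nu_{2a,\theta_0}$. By \eqref{eq:iid}, \eqref{eq:Theta} and \eqref{eq:clt}, $d^{a/2}(X_a-x_0)$ converges in law to $N/m(\lambda)$ as $a\to\infty$. By \eqref{eq:W1}, so does $d^{a/2}A_{o_a}$ in infinite volume. Its moments converge by Lemma \ref{lem:moments}, which proves the second assertion.\qed

\section{The free field on the torus: proof of Theorem \ref{thm:torus}}\label{sec:torus}

In this section $\gamma=\sqrt\beta$ and $t=\lambda L^{2+\beta/4\pi}$. We use two known facts.

First, let $\phi^n$ be the zero-average discrete free field on the $n\times n$ lattice in $\mathbb T_L$, viewed as a piecewise constant function. Let $\mathcal M^n=c_n\sum_ye^{\gamma\phi^n_y}$ be normalised to have mean one. Then $(\phi^n,\mathcal M^n)\to(\phi,\mathcal M)$ in law in $H^{-1}(\mathbb T_L)\times\R$. This is the standard independence of subcritical chaos from the regularisation \cite{Sha}; see also \cite{HZ2} for the lattice.

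Second, by \cite[Theorem 1.3]{BOW}, $-\log\P(\mathcal M<s)\asymp s^{-8\pi/\beta}$ for small $s$. For $r>0$ we have
\[
e^{-rs}\,\P(\mathcal M<s)\le\E[e^{-r\mathcal M}]\le\P(\mathcal M<s)+e^{-rs}.
\]
Taking $s=r^{-\beta/(8\pi+\beta)}$ gives $-\log\E[e^{-r\mathcal M}]\asymp r^{8\pi/(8\pi+\beta)}$ for $r\ge1$. So by Lemma \ref{lem:convex}, the function $U(x)=-\log\E[\exp(-te^{\gamma x}\mathcal M)]$ is convex, and $U',U''\asymp L^2$ on $[-1,1]$, uniformly in $L\ge1$.

\paragraph{Restoring the zero mode.}
Let $\sigma=U'(0)\asymp L^2$, and consider the probability measure
\[
\mu_L(dx,d\phi)\propto\exp\big(\sigma x-te^{\gamma x}\mathcal M\big)\,dx\,\nu_L^{\rm GFF}(d\phi).
\]
Conditioning on $x=0$ gives $\nu_L$. The marginal density of $x$ is proportional to $e^{\sigma x-U(x)}$, which has its mode at $0$. By Lemma \ref{lem:lc}, this density is at least $cL$ at $0$, and $\E_{\mu_L}[x^2]\le CL^{-2}$. Given $\phi$, the variable $te^{\gamma x}\mathcal M$ has a Gamma law with shape $\sigma/\gamma$. By Stirling's formula, the conditional density of $x$ is therefore at most $C\sqrt\sigma\le CL$. Bayes' formula gives
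\begin{equation}\label{eq:dom}
\nu_L(d\phi)\le C\mu_L(d\phi).
\end{equation}

Define $\mu_L^n$ in the same way from $(\phi^n,\mathcal M^n)$, with the same $\sigma$. The corresponding functions $U^n$ are convex and converge to $U$, so $\sigma x-U^n(x)\le C_L-c_L|x|$ for large $n$. Dominated convergence gives $\mu_L^n\to\mu_L$ weakly. Under $\mu_L^n$, the field $\psi=\phi+x$ has spatial average $x$ and density proportional to
\[
\exp\Big(-\frac12\sum_{y\sim y'}(\psi_y-\psi_{y'})^2-\sum_y\big(tc_ne^{\gamma\psi_y}-\sigma n^{-2}\psi_y\big)\Big).
\]
This density is translation invariant and ferromagnetic, so the FKG inequality holds: increasing functions of $\psi$ have nonnegative covariance. It is also log-concave. Linear functionals of $\psi$ therefore have log-concave laws. Their moments converge as $n\to\infty$, and their $L^4$ and $L^2$ norms are comparable with a universal constant.

\paragraph{Tightness.}
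By FKG, the covariance kernel $S^n(y,y')$ of $\psi$ is nonnegative. By translation invariance,
\begin{equation}\label{eq:chi}
\int_{\mathbb T_L}S^n(y,y')\,dy'=L^2\Var_{\mu_L^n}(x)\le C
\end{equation}
for $n\ge n_0(L)$. Schur's test gives $\Var_{\mu_L}(\psi(f))\le C\|f\|_{L^2(\mathbb T_L)}^2$ for smooth $f$ on the torus. The variable $\phi(f)=\psi(f-L^{-2}\int f)$ is centred, again by translation invariance. So \eqref{eq:dom} gives the first bound of the theorem. Applying it to $\chi(y)e^{i\xi\cdot y}$, for a smooth cutoff $\chi$, bounds $\E_{\nu_L}\|\chi\phi\|_{H^{-3/2}}^2$ uniformly in large $L$. Tightness in $H^{-2}_{\rm loc}$ follows.

\paragraph{Decay under $\mu_L$.}
The transfer operator between adjacent lattice columns has a kernel of the form $w(\xi)e^{-|\xi-\xi'|^2/2}w(\xi')$, with $w>0$ exponentially decaying. It is therefore positive and of trace class. Expanding in its eigenfunctions, the covariance of two column sums at lattice distance $1\le j\le n-1$ is
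\[
\sum_{r,s}b_{rs}^2\,\lambda_r^j\lambda_s^{n-j},\qquad b_{rs}\in\R,\quad\lambda_r\ge0.
\]
This is convex in $j$ and symmetric about $n/2$, hence nonincreasing for $1\le j\le n/2$. So the column at distance $j\le n/2$ from $y$ carries at most a fraction $1/j$ of the integral \eqref{eq:chi}. The same holds for rows.

For large $|y|\le L/4$, the support of $g_y$ lies in a horizontal or vertical strip of bounded width, at distance at least $c|y|$ from the support of $f$. Since $S^n\ge0$, we obtain after $n\to\infty$ that $|\Cov_{\mu_L}(\psi(f),\psi(g_y))|\le C/|y|$. For bounded $|y|$ this follows from the variance bound. As $\psi(f)-\phi(f)=x\int f$ and $\E_{\mu_L}[x^2]\le CL^{-2}$,
\begin{equation}\label{eq:mudecay}
\limsup_{L\to\infty}\big|\E_{\mu_L}[\phi(f)\phi(g_y)]\big|\le C/|y|.
\end{equation}

\paragraph{Decay under $\nu_L$.}
Let $F(\phi)$ be the product of $\phi(f)$ and $\phi(g_y)$, each truncated to $[-K,K]$. Let $\bar F$ be the average of $F$ over all translations of $\mathbb T_L$, and put $B=K(\|f\|_{L^1}+\|g\|_{L^1})$. Then
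\[
|\bar F(\psi+\eta)-\bar F(\psi)|\le BL^{-2}\int_{\mathbb T_L}|\eta|.
\]
So both functions $Bx\pm\bar F(\psi)$ are increasing in $\psi$. Their covariance is nonnegative by FKG, which means $\Var(\bar F(\psi))\le B^2\Var(x)$. This passes from $\mu_L^n$ to $\mu_L$. Also $|\bar F(\psi)-\bar F(\phi)|\le B|x|$, so $\Var_{\mu_L}(\bar F(\phi))\le CB^2L^{-2}$. Both $\nu_L$ and $\mu_L$ are translation invariant, so \eqref{eq:dom} gives
\[
\big|\E_{\nu_L}[F(\phi)]-\E_{\mu_L}[F(\phi)]\big|\le\E_{\nu_L}\big|\bar F(\phi)-\E_{\mu_L}[\bar F(\phi)]\big|\le CB/L.
\]
The fourth moments of $\phi(f)$ and $\phi(g_y)$ are bounded uniformly in large $L$ under $\mu_L$, and by \eqref{eq:dom} also under $\nu_L$. The truncation error therefore vanishes uniformly as $K\to\infty$. Letting $L\to\infty$ and then $K\to\infty$ transfers \eqref{eq:mudecay} to $\nu_L$.\qed

\end{document}
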